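\documentclass[10pt,twoside,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Existence of gravitating multivortices in\\ self-dual Maxwell-Chern-Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which vortex configurations in the plane are realized by complete
topological solutions of the self-dual Einstein-Maxwell-Chern-Simons-Higgs
equations of Cangemi and Lee. No symmetry and no smallness of the couplings is
assumed. On the sphere we construct two solutions of every large scale for each
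stable divisor. When the Chern-Simons coupling exceeds an explicit value,
stability is also necessary for solutions with the natural signs. The existence
proof combines degree theory with a pointwise constraint which is never attained
when it is imposed far enough from the vortices.
\end{abstract}
\begin{description}
\item{\textsc{Key Words:}} gravitating vortex, Chern-Simons theory, nonlinear
elliptic system, maximum principle, Pohozaev identity
\item{\textsc{MSC 2020 Subject Classification:}} 35J47, 53C07, 83C80
\end{description}

\setcounter{section}{-1}
\section{Introduction}

In $2+1$ dimensional gravity a point mass produces a conical singularity.
Self-dual vortices are smooth substitutes for such masses, and a Chern-Simons
term gives them charge and spin. In 1992 Cangemi and Lee \cite{CL} coupled the
Maxwell-Chern-Simons model of \cite{LLM} to the Einstein equations. They reduced
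its stationary self-dual solitons to an elliptic system, but did not establish
that this system has solutions. In this paper we solve the existence problem for
topological solutions with prescribed vortex points.

Two limiting cases are well understood. Without gravity, planar multivortices were
constructed by Chae and Kim \cite{CK}, and periodic ones by Ricciardi and
Tarantello \cite{RT}. Without the Chern-Simons term one obtains the
Einstein-Bogomol'nyi equations for cosmic strings, studied by Yang \cite{Y1,Y2}.
On the sphere these are solvable exactly when the vortex divisor is polystable, by
Yang's theorems and their converse in \cite{AGGPY}; see also \cite{GPY}.

Less is known when both effects are present. For the model without Maxwell term
\cite{V,Cl}, Chung, Chung, Kim and Kim \cite{CCKK} analyzed the rotationally
symmetric solutions and found an upper bound for the vortex number. Abou-Zeid and
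Samtleben \cite{AS} extended the symmetric analysis to supergravity. Cao and Chen
\cite{CC} treat a different gravitating Chern-Simons-Higgs model. To our
knowledge, there has been no existence theorem for the full system of \cite{CL},
and none for topological solutions with distinct vortex points even without the
Maxwell term.

Let $\Sigma$ be $\C$ or a closed Riemann surface. We fix a nonempty finite set
$Z=\{p_j\}\subset\Sigma$ and integers $n_j\ge1$, and we put $N=\sum n_j$. Given
constants $a>0$ and $\eps\ge0$, we write
\[
B=1-e^u-s,\qquad W=sB+\tfrac12s^2,\qquad
E=\exp\big\{a\big(1+u-e^u-\tfrac\eps2s^2\big)\big\}.
\]
The unknowns are a smooth conformal metric $g$ with Gauss curvature $K_g$, a
smooth function $s$, and a function $u\in C^\infty(\Sigma\setminus Z)$ such that
$u-2n_j\log|x-p_j|$ is smooth near $p_j$. On $\Sigma\setminus Z$ they must satisfy
\begin{align}
\label{S1}&\Delta_g(u-\eps s)=a(1-e^u)W-e^us,\\
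\label{S2}&\eps^2\Delta_gs=\eps e^us-(1+a\eps W)B,\\
\label{S3}&K_g=-\tfrac12\Delta_g\log E.
\end{align}
These are equations (16), (18) and (35) of \cite{CL} in the broken phase. In the
notation and units of that paper,
\[
|\phi|^2=v^2e^u,\quad S=\frac{\mathsf ev^2}{\kappa}\,s,\quad
\eps=\frac{2\mathsf e^2v^2}{\kappa^2},\quad a=2\pi Gv^2,\quad
g=\frac{4\mathsf e^4v^4}{\kappa^2}\,\gamma,
\]
where $\phi$ is the Higgs field, $S$ the neutral scalar, $\mathsf e$ the charge,
$\kappa$ the Chern-Simons coupling and $\gamma$ the spatial metric. Up to constant
factors, $s$ is the electric potential, $B$ the magnetic field and $W$ the spin
density. For $\eps=0$, equation \eqref{S2} gives $s=1-e^u$, and \eqref{S1} becomes
equation (36) of \cite{CL}, which describes the model without Maxwell term.

A solution on $\C$ is {\em topological} if $g$ is complete and $(u,s)\to(0,0)$ at
infinity. A solution is {\em admissible} if $s\ge0$ and $B\ge0$; these are the
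signs found in the theory without gravity. We shall see that topological solutions
and solutions on closed surfaces have the form
\begin{equation}\label{cone}
g=E\,g_0,\qquad g_0=\lambda\prod_{p_j\ne\infty}|x-p_j|^{-2an_j}\,|dx|^2 .
\end{equation}
We call the constant $\lambda>0$ the {\em scale} of the solution. Our main result
is the following.

\begin{Theorem}\label{thm:plane}
Let $\Sigma=\C$, $a>0$ and $\eps\ge0$. System \eqref{S1}--\eqref{S3} has a
topological solution if and only if
\[
aN\le1\qquad\text{and}\qquad an_j<1\ \text{ for every }j .
\]
More precisely:
\begin{itemize}
\item[(i)] if $aN<1$, there is an admissible topological solution of every scale;
\item[(ii)] if $aN=1$ and $Z$ has at least two points, there is an admissible
topological solution of every sufficiently large scale, and none of sufficiently
small scale.
\end{itemize}
For the solutions constructed, $u$ and $s$ decay exponentially in the
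$g_0$-distance from $Z$.
\end{Theorem}

The surface is asymptotic to a cone of deficit angle $2\pi aN$ in case (i), and to
a cylinder in case (ii). Cylindrical solutions are invisible under rotational
symmetry, where they were ruled out for $\eps=0$ in \cite{AS}. For closed surfaces
we prove:

\begin{Theorem}\label{thm:sphere}
Let $\Sigma$ be closed and $\eps\ge0$. A solution can exist only if $\Sigma$ is
the sphere and $aN=2$. Assume that this is the case.
\begin{itemize}
\item[(i)] If $n_j<N/2$ for every $j$, there are at least two admissible solutions
of every sufficiently large scale, and none of sufficiently small scale.
\item[(ii)] If $n_j\ge N/2$ for some $j$, and $4a\eps\le1$, there is no admissible
solution.
\end{itemize}
\end{Theorem}

Thus, for $4a\eps\le1$, admissible solutions exist exactly when the divisor
$\sum n_jp_j$ is {\em stable} in the sense of geometric invariant theory. The
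strictly polystable divisor $\frac N2(p_1+p_2)$, which carries uncharged strings,
is excluded. We do not know whether (ii) remains true for $4a\eps>1$. The
non-topological sector of \cite{CL} has a different potential and is not
considered here.

Without gravity the system is cooperative in the variables $u$ and $u-\eps s$, so
that monotone iteration applies. This property is lost for every $a>0$. Moreover,
the action is strongly indefinite, and it is not concave in $s$ when $a\eps>2$. We
therefore use degree theory.

In Section~\ref{sec:reduction} we rewrite the system in the metric $g_0$. To keep
solutions near the vacuum at large distances, we impose a pointwise constraint
outside a neighborhood of $Z$. The main step, in Section~\ref{sec:confine}, is to
show that the constraint is never attained if the neighborhood is large. The
technique of showing that such a constraint is inactive in a singular limit was
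used by Ricciardi \cite{R} for minimizers on a fixed surface, with a small Maxwell
term. Here the estimate has to hold for all solutions and all $\eps$, and it rests
on a Pohozaev identity. In Section~\ref{sec:existence} we compute the degree,
using an invariant convex set in the sense of Weinberger \cite{W}.
Section~\ref{sec:obstruction} contains the obstructions. On the sphere we slide a
domain wall along a Busemann function, in a variant of the sliding method
\cite{BN}.

{\em Notation.} We write $X=(u,s)$ and
\[
y=u-\eps s,\qquad \psi=-u+\frac{\eps}{1+\eps}\,s,\qquad
\Reg=\{X\in\R^2:\ s\ge0,\ B\ge0\}.
\]
The set $\Reg$ is closed and convex. The Laplacian $\Delta$ and all integrals
refer to the Euclidean metric in a chart, or to the round metric on the whole
sphere. The symbols $\Delta_0$ and $\dist_0$ refer to $g_0$, and $D_r=\{|x|<r\}$.
We fix an arbitrary $\bar\eps>0$ and let $\eps\in[0,\bar\eps]$. In
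Sections~\ref{sec:reduction} and \ref{sec:confine}, the constants $C,c>0$ may
depend on $\bar\eps$ but not on $\eps$.

\section{Reduction to a cone metric}\label{sec:reduction}

We first integrate the Einstein equation \eqref{S3}.

\begin{Lemma}\label{lem:cone}
If there is a topological solution on $\C$, then $aN\le1$. If there is a solution
on a closed surface, then $\Sigma=\C\cup\{\infty\}$ and $aN=2$. In both cases
\eqref{cone} holds.
\end{Lemma}
\begin{proof}
By \eqref{S3}, the metric $g_0=g/E$ is flat off $Z$. Near $p_j$ it equals
$|x-p_j|^{-2an_j}$ times a smooth metric. On $\C$ it follows that
$g_0=|e^F|^2\prod|x-p_j|^{-2an_j}|dx|^2$ with $F$ entire. Since $E\to1$ at
infinity, $g_0$ is complete there. Hence $|e^F|^2|dx|^2$ is complete on $\C$. A
primitive of $e^F$ is a local isometry from this metric to the Euclidean plane, so
it is a covering map, and therefore affine. Thus $F$ is constant, and completeness
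gives $aN\le1$.

On a closed surface, integration of \eqref{S3} gives $\chi(\Sigma)=aN>0$. The
logarithm of the ratio of $g/E$ to the cone metric in \eqref{cone} is then bounded
and harmonic off $Z$, hence constant.
\end{proof}

Set $H(u,s)=EW$. Differentiation gives
\[
H_u=E[a(1-e^u)W-e^us],\qquad H_s=E[B-a\eps sW],
\]
and therefore $H_s+\eps H_u=E[(1+a\eps W)B-\eps e^us]$. If $h$ is the density of
$g_0$, equations \eqref{S1}--\eqref{S2} are the case $\tau=1$ of
\begin{align}
\label{R1}&\Delta y=hH_u+4\pi\tau\sum_jn_j\delta_{p_j},\\
\label{R2}&\eps^2\Delta s=-h(H_s+\eps H_u).
\end{align}
This system has the same form in every holomorphic chart. We shall use it with
$\tau\in[0,1]$ and with other cone densities $h$. By an {\em admissible solution}
of \eqref{R1}--\eqref{R2} we mean an $\Reg$-valued distributional solution,
continuous off $Z$, such that $s$ and $u-2\tau n_j\log|x-p_j|$ are continuous at
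$p_j$.

Suppose that $\tau=1$ and that $h$ is given by \eqref{cone}. Near $p_j$, both $hE$
and $e^u$ are smooth functions of $x$, $s$ and $u-2n_j\log|x-p_j|$, and $hE>0$. By
elliptic regularity, an admissible solution of \eqref{R1}--\eqref{R2} thus gives an
admissible solution $(u,s,Eg_0)$ of \eqref{S1}--\eqref{S3}.

On $\Reg$ we have
\begin{equation}\label{bounds}
\begin{gathered}
0\le s,B\le1-e^u\le|u|\le\psi\le2|u|,\qquad y\le0,\\
\tfrac12s^2\le W\le\tfrac12(1-e^u)^2,\qquad
H+|H_u|+|H_s|\le C\min\{\psi,e^{au}\}.
\end{gathered}
\end{equation}
In particular $H\ge0$. If $H$ vanishes identically for an admissible solution,
then $s\equiv0$. Equation \eqref{R2} then gives $B\equiv0$, so that $X\equiv0$.

Let $w_\nu$ and $w_\theta$ be the unit normal and tangential derivatives of a
function $w$ on $\partial D_r$. We define
\[
Q_r(w)=\frac r2\int_{\partial D_r}(w_\nu^2-w_\theta^2),\qquad
P(r)=Q_r(y)-\eps^2Q_r(s)-r\int_{\partial D_r}hH .
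\]
On an annulus $A=\{r_1\le|x|\le r_2\}$ we have
$Q_{r_2}(w)-Q_{r_1}(w)=\int_A(x\cdot\nabla w)\Delta w$. In particular $Q_r(w)=0$
if $w$ is harmonic near $\overline D_r$.

\begin{Lemma}\label{lem:poh}
If $A$ contains no vortex and no singularity of $h$, then every solution of
\eqref{R1}--\eqref{R2} satisfies
\begin{equation}\label{poh}
\int_A(2h+x\cdot\nabla h)H=P(r_1)-P(r_2).
\end{equation}
\end{Lemma}
\begin{proof}
The equations give
$(x\cdot\nabla y)\Delta y-\eps^2(x\cdot\nabla s)\Delta s=h\,x\cdot\nabla(H(X))$.
Integrate by parts.
\end{proof}

\section{Confinement of the vortex cores}\label{sec:confine}

Since $\psi=-y-\eps^2s/(1+\eps)$, off $Z$ we have
\begin{equation}\label{psieq}
\Delta\psi=h\,\frac{H_s-H_u}{1+\eps}.
\end{equation}
On $\Reg$, the inequalities \eqref{bounds} give
\begin{align*}
H_s-H_u&=E\big[B+e^us-aW(1-e^u+\eps s)\big]\\
&\ge E(1-e^u)\big[e^u-\tfrac a2(1+\eps)(1-e^u)^2\big].
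\end{align*}
We may therefore fix $\delta,m>0$, depending only on $a$ and $\bar\eps$, such that
\begin{equation}\label{sub}
\frac{H_s-H_u}{1+\eps}\ge m^2\psi\qquad\text{on }\Reg\cap\{\psi\le\delta\}.
\end{equation}
Our constraint will be $\psi\le\delta$. The purpose of this section is to prove:

\begin{Proposition}\label{prop:confine}
Let $Z\subset\C$, $\alpha:=aN<1$ and $\lambda>0$, and set
\begin{equation}\label{htau}
h_\tau=\lambda\prod_j|x-\tau p_j|^{-2an_j}.
\end{equation}
There is $R_0$, with $Z\subset D_{R_0}$, such that the following holds for all
$R\ge R_0$, $\tau\in[0,1]$ and $\eps\in[0,\bar\eps]$. Let $X$ be an admissible
solution of \eqref{R1}--\eqref{R2} in $D_{3R}$ with $h=h_\tau$, and suppose that
$\psi\le\delta$ in $D_{3R}\setminus D_R$. Then:
\begin{itemize}
\item[(i)] $\psi<\delta$ on $\partial D_R$;
\item[(ii)] if $\tau=0$, then $\psi<\delta$ in all of $\overline D_R$.
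\end{itemize}
\end{Proposition}

We need three lemmas. We call an admissible solution {\em free} if $h=1$ and
$\tau=0$. Away from vortices and cone points, every admissible solution is free in
flat coordinates for $h|dx|^2$. We shall use the interior estimate
\begin{equation}\label{grad}
|\nabla w(0)|\le C\Big(r^{-1}\sup_{D_r}|w|+r\sup_{D_r}|\Delta w|\Big).
\end{equation}

\begin{Lemma}\label{lem:decay}
A free solution in $D_1$ satisfies $\eps|\nabla s(0)|\le C$. A free solution in
$D_r$, $r\ge2$, with $\psi\le\delta$ satisfies
\[
\psi(0)+|\nabla y(0)|+\eps|\nabla s(0)|\le Ce^{-mr/2}.
\]
\end{Lemma}
\begin{proof}
For $\eps>0$ we apply \eqref{grad} to $s$, with radius $\min\{1,\eps\}$. By
\eqref{R2} and \eqref{bounds} this gives
$\eps|\nabla s(0)|\le C\min\{1,\sup_{D_1}\psi\}$. Similarly,
$|\nabla y(0)|\le C\sup_{D_1}\psi$.

If $\psi\le\delta$, then $\Delta\psi\ge m^2\psi$ by \eqref{sub}. On the disc of
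radius $r-1$ about any point of $D_1$, we compare $\psi$ with the corresponding
translate of $2\delta e^{-m(r-1)/\sqrt2}(\cosh mx_1+\cosh mx_2)$. We obtain
$\sup_{D_1}\psi\le4\delta e^{-m(r-1)/\sqrt2}$.
\end{proof}

\begin{Lemma}\label{lem:compact}
Fix $\tau$, a connected open set $\Omega$, and a cone density
$h\in L^q_{\rm loc}(\Omega)$ with $q>1$. Let $X_k$ be admissible solutions in
$\Omega$ with parameters $\eps_k\to\eps$, and suppose that $u_k(x_0)$ is bounded
for some $x_0\in\Omega\setminus Z$. Then there is an admissible solution $X$ with
parameter $\eps$ such that, along a subsequence, $u_k-u\to0$ and
$\psi_k-\psi\to0$ locally uniformly, and $s_k\to s$ almost everywhere.
\end{Lemma}
\begin{proof}
We have $y_k\le0$, and $hH_u(X_k)$ is bounded in $L^q_{\rm loc}$. By Harnack's
inequality, $y_k$ is locally bounded in $\Omega\setminus Z$. Solving a Dirichlet
problem on a small disc about $p_j$, we see that $y_k-2\tau n_j\log|x-p_j|$ is
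bounded there. By $W^{2,q}$ estimates, $y_k-y\to0$ locally uniformly for some $y$,
along a subsequence.

If $\eps>0$, then $s_k$ is bounded in $W^{2,q}_{\rm loc}$, and the assertion
follows. If $\eps=0$, we put $u=y$ and $s=1-e^u$. Then $u_k-u\to0$ and
$\psi_k+u\to0$ locally uniformly, because $0\le s_k\le1$. By \eqref{R2},
\[
0\le hE_k(1+a\eps_kW_k)B_k=\eps_khE_ke^{u_k}s_k-\eps_k^2\Delta s_k ,
\]
and the right side tends to zero in distributions. Hence $B_k\to0$ in
$L^1_{\rm loc}(\Omega\setminus Z)$, and $s_k\to s$ almost everywhere along a
further subsequence. We pass to the limit in \eqref{R1} by dominated convergence.
\end{proof}

\begin{Lemma}\label{lem:liouville}
{\rm (i)} There is $\eta>0$, independent of $\eps\in[0,\bar\eps]$, such that every
free solution in $D_1$ with $\psi(0)=\delta$ satisfies $\int_{D_1}H\ge\eta$.

{\rm (ii)} Let $X$ be a free solution in $\C$ with $\int H<\infty$. If the set
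$\{\psi\le\delta\}$ is unbounded, then $X\equiv0$.
\end{Lemma}
\begin{proof}
Proof of (i). Otherwise Lemma~\ref{lem:compact} gives a free solution with
$H\equiv0$ and $\psi(0)=\delta$. But $H\equiv0$ implies $X\equiv0$.

Proof of (ii). By (i), the set $\{\psi=\delta\}$ is bounded. Thus $\psi-\delta$ has
constant sign outside a disc, and by assumption this sign is negative.
Lemma~\ref{lem:decay} gives $P(r)\to0$ as $r\to\infty$. Now \eqref{poh} gives
$\int H=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:confine}]
In this proof, constants are independent of $R$, $\tau$, $\eps$ and $X$. We fix
$r_0\ge1+4\max|p_j|$ so large that, for $|x|\ge r_0$:
\begin{itemize}
\item[(a)] $2h+x\cdot\nabla h\ge(1-\alpha)h$;
\item[(b)] $x$ is the center of an embedded flat disc of the metric $h|dx|^2$, of
radius $c|x|^{1-\alpha}\ge2$, contained in $\{|x'-x|<|x|/4\}$.
\end{itemize}
Property (a) follows from $x\cdot\nabla\log h=-2\alpha+O(1/|x|)$. For (b), note
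that on $\{|x'-x|<|x|/4\}$ the density $h$ is comparable to $|x|^{-2\alpha}$, and
the argument of $\prod(x'-\tau p_j)^{-an_j}$ differs from its central value by less
than $\pi/2$. A primitive of this product is therefore injective, and Koebe's
theorem applies.

Let $R\ge2r_0$, and define
\[
I=\int_{D_{2R}\setminus D_{r_0}}hH,\qquad
L=\min\{|x|:\ |x|\ge2r_0,\ \psi(x)\le\delta\}\le R .
\]
By (b) and Lemma~\ref{lem:decay},
\begin{equation}\label{outer}
|P(2R)|\le CR^{2-2\alpha}\exp(-cR^{1-\alpha}).
\end{equation}
Hence (a) and \eqref{poh} give
\begin{equation}\label{Ibound}
(1-\alpha)I\le P(r_0)+C.
\end{equation}

\medskip
\textbf{Claim 1:} $L^{1-\alpha}\le C(1+I)$.

We may assume that $L>2r_0$. Then $\psi>\delta$ for $2r_0\le|x|<L$, so every ray
from the origin contains a point $x$ with $\psi(x)=\delta$ and $L\le|x|\le R$. The
flat unit disc about $x$ lies in $D_{2R}\setminus D_{r_0}$. Its Euclidean diameter
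is at most $C|x|^\alpha$, so it subtends an angle at most $CL^{\alpha-1}$ at the
origin. Taking equally spaced rays, we find $\lfloor cL^{1-\alpha}\rfloor$ disjoint
such discs. By Lemma~\ref{lem:liouville}--(i), each contributes at least $\eta$ to
$I$. This proves Claim 1.

\medskip
\textbf{Claim 2:} $P(r_0)\le C(1+\Lambda)$, where
$\Lambda=\int_1^{2L}r^{-2\alpha}\,dr$.

In $D_{2L}$ we write $y=y_1+y_2+y_3$. Here $y_1$ and $y_2$ are the Dirichlet Green
potentials of the parts of the measure $\Delta y$ in $D_{2r_0}$ and in
$D_{2L}\setminus D_{2r_0}$, respectively. The function $y_3$ is harmonic with the
boundary values of $y$, so $y_3\le0$. The Green function of $D_{2L}$ is bounded by
$C\log(4L/|x-x'|)$, and its gradient by $C/|x-x'|$. The measure $|\Delta y|$ has
bounded mass in $D_{r_0/2}$, and density at most $C|x|^{-2\alpha}$ outside that
disc. Consequently
\begin{gather*}
|y_1|+|y_2|\le CL^{2-2\alpha}\quad\text{on }\partial D_L,\\
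|\nabla y_1|\le C,\qquad|\nabla y_2|\le C\Lambda\quad\text{on }\partial D_{r_0}.
\end{gather*}
By the definition of $L$, we have $|y|\le C$ at some point of $\partial D_L$. At
that point $|y_3|\le CL^{2-2\alpha}$, and Harnack's inequality extends this bound
to $D_L$. Thus $|\nabla y_3|\le CL^{1-2\alpha}\le C\Lambda$ on $\partial D_{r_0}$.

Now $y_2+y_3$ is harmonic in $D_{2r_0}$, so $Q_{r_0}(y_2+y_3)=0$. The remaining
terms of $Q_{r_0}(y)$ contain a factor $\nabla y_1$, and therefore
$|Q_{r_0}(y)|\le C(1+\Lambda)$. Since $\eps|\nabla s|\le C$ on $\partial D_{r_0}$
and $H\ge0$, Claim 2 follows.

\medskip
The two claims and \eqref{Ibound} give $L^{1-\alpha}\le C(1+\Lambda)$. Since
$0<\alpha<1$, we have $\Lambda=o(L^{1-\alpha})$ as $L\to\infty$. We conclude that
$L\le C$, and hence that $I\le C$.

Proof of (i). Suppose that there are $R_k\to\infty$, solutions $X_k$ as in the
statement, and points $x_k\in\partial D_{R_k}$ with $\psi_k(x_k)=\delta$. On the
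flat discs (b) about $x_k$, the $X_k$ are free solutions with $\int H\le C$, and
the radii of these discs tend to infinity. Each circle about the center meets the
outward radial segment from $x_k$, so it contains a point where
$\psi_k\le\delta$. By Lemma~\ref{lem:compact} and Fatou's lemma, we obtain a free
solution in $\C$ with $\int H\le C$, with $\{\psi\le\delta\}$ unbounded, and with
$\psi(0)=\delta$. This contradicts Lemma~\ref{lem:liouville}--(ii).

Proof of (ii). Now $h=\lambda|x|^{-2\alpha}$ and there are no sources. Thus
$y,\eps s\in W^{2,q}_{\rm loc}\subset H^1_{\rm loc}$ for some $q>1$, and
$P(r)\to0$ along a sequence $r\to0$. By \eqref{poh} and \eqref{outer},
\[
2(1-\alpha)\int_{D_{2R}}hH=-P(2R)\to0\qquad\text{as }R\to\infty,
\]
uniformly in $X$ and $\eps$. For large $R$, Lemma~\ref{lem:liouville}--(i) shows
that $\psi\ne\delta$ for $2r_0\le|x|\le R$, and hence that $\psi<\delta$ there.
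Suppose that $\sup_{D_{2r_0}}\psi_k\ge\delta$ along a sequence $R_k\to\infty$.
Lemma~\ref{lem:compact} then gives a nonzero admissible solution in $D_{3r_0}$ with
$H\equiv0$, which is impossible.
\end{proof}

\section{Existence of admissible solutions}\label{sec:existence}

We consider two cases:
\begin{itemize}
\item[(A)] $\Sigma=\C$ and $aN<1$;
\item[(B)] $an_j<1$ for all $j$, and either $\Sigma=\C$ with $aN=1$, or
$\Sigma=S^2$ with $aN=2$.
\end{itemize}

\begin{Proposition}\label{prop:exist}
There is $\lambda_0\ge0$, equal to zero in case {\rm(A)}, such that the following
holds for every $\lambda>\lambda_0$ and $\eps\in[0,\bar\eps]$. On $S^2$ there are
two admissible solutions of scale $\lambda$. On $\C$ there is an admissible
solution of scale $\lambda$ which satisfies
$\psi(x)\le C\exp(-\frac m2\dist_0(x,Z))$ outside a compact set.
\end{Proposition}

We first take $\eps>0$. Off $Z$, the system reads $\Delta X=hf(X)$, where
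\[
f=\big(-\eps^{-1}H_s,\ -\eps^{-2}(H_s+\eps H_u)\big).
\]
The field $f$ is bounded and Lipschitz on $\Reg$. Let $\Pi$ be the nearest point
projection onto $\Reg$. We extend $f|_\Reg$ to the globally Lipschitz field
\[
\tilde f(X)=f(\Pi X)+X-\Pi X .
\]
Below, $\Omega$ is either $S^2$ or a disc in $\C$. Boundary conditions are void in
the first case.

\begin{Lemma}\label{lem:invariant}
Let $\theta\in[0,1]$, and let $X$ be a $C^2$ solution of
\[
\Delta X=\theta h\tilde f(X)+(1-\theta)X
\]
in $\Omega$ minus a finite set, vanishing continuously on $\partial\Omega$. If $s$
is bounded and $u$ is bounded above, then $X$ takes its values in $\Reg$.
\end{Lemma}
\begin{proof}
We check that $\nu\cdot f\ge0$ for every outer normal $\nu$ to $\Reg$. On the side
$s=0$ we have $\nu=(0,-1)$ and $\nu\cdot f=\eps^{-2}EB\ge0$. On the side $B=0$,
$\nu$ is a positive multiple of $(e^u,1)$, and $f=E\,(asW,\eps^{-1}e^us)$ has
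nonnegative components. At the corner $X=0$ we have $f=0$.

The function $\Phi(X)=\frac12|X-\Pi X|^2$ is convex and $C^1$. Its gradient
$X-\Pi X$ is zero or an outer normal at $\Pi X$. Hence
$\nabla\Phi\cdot\tilde f\ge2\Phi$. Since $0\in\Reg$, also
$\nabla\Phi\cdot X\ge2\Phi$. Off the finite set it follows that, in distributions,
\[
\Delta\Phi(X)\ge\nabla\Phi(X)\cdot\Delta X\ge2(\theta h+1-\theta)\Phi(X).
\]
The function $\Phi(X)$ is bounded, because $\Reg$ contains the half-line
$\{u\le0,\ s=0\}$. It therefore extends to a subharmonic function on $\Omega$. On a
disc it vanishes by the maximum principle. On $S^2$ it is constant, and the last
inequality forces the constant to be zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We begin by choosing a neighborhood $U$ of $Z$ and densities $h_\tau$. In case (A),
we take $h_\tau$ from \eqref{htau} and $U=D_{R_0}$.

In case (B), we take $h_\tau=h$ for all $\tau$. Near $p_j$ there is a holomorphic
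coordinate $\zeta_j$ in which $g_0=|\zeta_j|^{-2an_j}|d\zeta_j|^2$. Indeed, if
$g_0=|x^{-b}e^{F}dx|^2$ locally, with $b=an_j<1$ and $F$ holomorphic, we may define
$\zeta_j$ by $\zeta_j^{1-b}=(1-b)\int_0^x\xi^{-b}e^{F(\xi)}d\xi$. We apply
Proposition~\ref{prop:confine} to each single point $\zeta_j=0$ with multiplicity
$n_j$, and we let $R_0$ be the largest of the resulting radii. Since $\zeta_j$ is
proportional to $\lambda^{1/(2-2an_j)}$, for $\lambda>\lambda_0$ the charts contain
disjoint discs $\{|\zeta_j|\le3R_0\}$. We put $U=\bigcup_j\{|\zeta_j|<R_0\}$.

Let $\Omega=S^2$, or let $\Omega$ be any disc in $\C$ containing the closed discs
of radius $3R_0$ just considered. For all $\tau\in[0,1]$ and
$\eps\in[0,\bar\eps]$, admissible solutions in $\Omega$ with zero boundary values
satisfy
\begin{equation}\label{strict}
\psi\le\delta\ \text{ on }\overline\Omega\setminus U
\quad\Longrightarrow\quad
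\psi<\delta\ \text{ on }\overline\Omega\setminus U .
\end{equation}
Indeed, $\psi<\delta$ on $\partial U$ by Proposition~\ref{prop:confine}--(i), and
$\psi$ is subharmonic in $\Omega\setminus\overline U$ by \eqref{sub}.

Fix $\eps>0$. Let $(\Delta-1)^{-1}$ be taken with zero boundary values, and put
$u_0=(\Delta-1)^{-1}(4\pi\sum n_j\delta_{p_j})$. For
$Y\in C(\overline\Omega;\R^2)$ we define
\[
X=Y+(\tau u_0,0),\qquad T_\tau(Y)=(\Delta-1)^{-1}\big[h_\tau\tilde f(X)-X\big].
\]
The map $\tau\mapsto h_\tau$ is continuous into $L^q(\Omega)$ for some $q>1$, and
$u_0\in L^p(\Omega)$ for all $p<\infty$. Hence $(\tau,Y)\mapsto T_\tau(Y)$ is
completely continuous. By Lemma~\ref{lem:invariant}, its fixed points give
admissible solutions of \eqref{R1}--\eqref{R2}.

Consider a fixed point with $\psi\le\delta$ on $\overline\Omega\setminus U$. Then
$Y$ is bounded on that set, and $\Delta Y=h_\tau f(X)-(\tau u_0,0)$ is bounded in
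$L^q$. Thus $\|Y\|_\infty<M$, with $M$ independent of $\tau$ and $Y$. We set
\[
\mathcal O_\tau=\{Y:\ \|Y\|_\infty<M,\ \ \psi<\delta\text{ on }
\overline\Omega\setminus U\}.
\]
These sets are the slices of a bounded open subset of
$[0,1]\times C(\overline\Omega;\R^2)$. By \eqref{strict}, its boundary contains no
fixed point. Therefore the Leray-Schauder degree
$\deg(\mathrm{Id}-T_\tau,\mathcal O_\tau,0)$ does not depend on $\tau$.

\medskip
\textbf{Claim:} This degree equals $1$.

Let $\tau=0$. By Proposition~\ref{prop:confine}--(ii), a fixed point in
$\mathcal O_0$ has $\psi<\delta$ in all of $\Omega$. Then $\Delta\psi\ge m^2h_0\psi$
and $\psi\ge0$, so $Y=0$. By excision we may replace $\mathcal O_0$ by the ball
$\|Y\|_\infty<\delta/2$. Suppose that $Y=\theta T_0(Y)$ in the closure of this
ball, with $\theta\in[0,1]$. Then $Y$ is $\Reg$-valued by
Lemma~\ref{lem:invariant}, and $\psi<\delta$. Since $\psi$ is linear in $X$,
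\eqref{sub} gives $\Delta\psi\ge(\theta m^2h_0+1-\theta)\psi$, and again $Y=0$. The
homotopy $\theta T_0$ proves the claim.

\medskip
Thus for $\tau=1$ there is an admissible solution in $\Omega$ with $\psi<\delta$
outside $U$.

Suppose that $\Sigma=\C$. We let $\Omega$ exhaust the plane, keeping $U$ fixed.
Lemma~\ref{lem:compact} gives an admissible solution on $\C$ with $\psi\le\delta$
outside $U$. Since $U$ is independent of $\eps$, a second application of the lemma
gives such a solution for $\eps=0$. The metric $g_0$ is flat outside $U$ and
complete at infinity. Its exponential map at $x$ therefore immerses the Euclidean
disc of radius $\dist_0(x,U)$ isometrically into $\C\setminus U$.
Lemma~\ref{lem:decay}, applied to the pullback of $X$, gives the asserted decay.

Suppose that $\Sigma=S^2$, and consider any admissible solution with $\tau=1$ and
scale $\mu\in(0,\lambda]$. Integrating \eqref{R1} and using \eqref{bounds}, we find
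\begin{equation}\label{flux}
4\pi N=-\int hH_u\le C\mu\,e^{a\max u}\le C\mu .
\end{equation}
Hence there is no such solution for small $\mu$, and $\max u\ge-C$. Moreover,
$\Delta(y-u_0)$ is bounded in $L^q$, so $y-u_0$ has bounded oscillation. Together
with $-C\le\max y\le0$, this bounds $\|Y\|_\infty$ uniformly in $\mu\le\lambda$ and
$\eps\le\bar\eps$. Letting $\mu$ decrease, we see that $\mathrm{Id}-T_1$ has degree
zero on large balls. By the claim, there is a second fixed point, outside
$\mathcal O_1$. It satisfies $\max_{S^2\setminus U}\psi\ge\delta$.

Finally, we let $\eps\to0$ in both families on $S^2$, using
Lemma~\ref{lem:compact}. The first limit has $\max_{S^2\setminus U}\psi<\delta$ by
\eqref{strict}, and the second has $\max_{S^2\setminus U}\psi\ge\delta$. So there
are two solutions for $\eps=0$ as well.
\end{proof}

\section{Obstructions}\label{sec:obstruction}

In this section $\eps$ is fixed, and constants may depend on it. We start with the
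cylindrical case.

\begin{Proposition}\label{prop:cylinder}
Let $\Sigma=\C$ and $aN=1$. If $Z$ is a single point, there is no topological
solution. Otherwise, there is no admissible topological solution of sufficiently
small scale.
\end{Proposition}
\begin{proof}
At infinity $|x|^2h$ is bounded and $X\to0$. By \eqref{grad} on discs of radius
$|x|/2$, we have $|x|(|\nabla y|+\eps|\nabla s|)\to0$. Hence $P(r)\to0$ as
$r\to\infty$.

If $Z=\{0\}$, then $2h+x\cdot\nabla h=0$, so $P\equiv0$ by \eqref{poh}. Near the
origin, however, $y-2N\log|x|$ and $s$ are smooth and $hH$ is bounded. Thus
$P(r)\to4\pi N^2$ as $r\to0$, a contradiction.

Now suppose that $Z$ has at least two points, and let $X$ be admissible with
$\lambda\le1$. Fix $r_0>2\max|p_j|$ and put $w=\sum2n_j\log|x-p_j|$. The functions
$y-w$ and $\eps s$ have Laplacians bounded by $Ch$, and their gradients vanish at
infinity. These gradients are therefore the convolutions of the Laplacians with
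$x/(2\pi|x|^2)$, and they are $O(\lambda)$ on $\partial D_{r_0}$. Since $w$ is
harmonic for $|x|\ge r_0$, we have $Q_{r_0}(w)=\lim_{r\to\infty}Q_r(w)=4\pi N^2$.
Thus $P(r_0)=4\pi N^2+O(\lambda)$. On the other hand,
$2h+x\cdot\nabla h=O(\lambda|x|^{-3})$ for $|x|\ge r_0$, and $H$ is bounded. So
\eqref{poh} gives $P(r_0)=O(\lambda)$. The two estimates are incompatible for small
$\lambda$.
\end{proof}

The obstruction on the sphere is the following.

\begin{Proposition}\label{prop:unstable}
Let $\Sigma=S^2$, $aN=2$ and $4a\eps\le1$. If $an_1\ge1$, there is no admissible
solution.
\end{Proposition}

Put $z=u-2\eps s$. We first show that the system is cooperative in the variables
$(u,z)$.

\begin{Lemma}\label{lem:compare}
Let $4a\eps\le1$. Let $X$ and $\bar X$ be free solutions in a disc, with
$u\le\bar u$ and $z\le\bar z$. If one of these inequalities is an equality at some
point, then it is an equality throughout the disc.
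\end{Lemma}
\begin{proof}
For $\eps=0$ this is the strong maximum principle for a scalar equation. Let
$\eps>0$, and write $\mathcal H(u,z)=H(u,(u-z)/2\eps)$. The system becomes
\[
\Delta u=2\mathcal H_z,\qquad\Delta z=2\mathcal H_u .
\]
Set $\beta=a\eps\le1/4$ and $b=2(1-e^u)-s$, so that $0\le b\le2$ on $\Reg$. For
$\partial=\partial_s+2\eps\partial_u$ we have, on $\Reg$,
\[
\partial\log E=\beta b,\qquad\partial b\le-1,\qquad
\partial W=B-2\eps e^us\le B,\qquad\partial^2W\le-1 .
\]
Consequently
\begin{align*}
4\eps^2\mathcal H_{uu}=\partial^2H&\le E\big[-1+2\beta bB-\beta W(1-\beta b^2)\big]\le0,\\
4\eps^2\mathcal H_{zz}=H_{ss}&=E\big[-1-2\beta sB-\beta W(1-\beta s^2)\big]\le0 .
\end{align*}
The segment from $X$ to $\bar X$ lies in $\Reg$. Integrating along it, we obtain
$\Delta(\bar u-u)\le C(\bar u-u)$ and $\Delta(\bar z-z)\le C(\bar z-z)$. The strong
maximum principle completes the proof.
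\end{proof}

Next we construct a domain wall.

\begin{Lemma}\label{lem:wall}
There is a free solution $X_*(r)$, depending on one variable $r\in\R$, with the
following properties. The functions $u_*$ and $z_*$ are increasing,
$X_*(+\infty)=0$, $u_*(-\infty)=-\infty$, and
\begin{equation}\label{wall}
u_*(r)\ge-\tfrac2a\log(1+|r|)-C .
\end{equation}
\end{Lemma}
\begin{proof}
Consider the first order system
\[
u'=\sqrt E\,s,\qquad\eps s'=-\sqrt E\,B .
\]
It implies $y'=\sqrt E\,(1-e^u)$ and $(\sqrt E)'=aEW$. Differentiating once more,
we obtain $y''=H_u$ and $\eps^2s''=-(H_s+\eps H_u)$. For $\eps=0$ we take any
negative solution of $u'=\sqrt E\,(1-e^u)$.

For $\eps>0$, the origin is a saddle. Its stable direction is $(-1,\mu)$, where
$\mu\in(0,1)$ solves $\eps\mu^2+\mu=1$, and this direction points into the interior
of $\Reg$. On $\partial\Reg\setminus\{0\}$ the vector field points strictly
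outward: $s'<0$ where $s=0$, and $B'<0$ where $B=0$. Hence this branch of the
stable manifold stays in the interior of $\Reg$. It is defined for all $r$, since
the field is bounded on $\Reg$.

In both cases $u'>0$, $z'=\sqrt E\,(s+2B)>0$, and $s$ is decreasing. If $u$ were
bounded below, then $u'$ would be bounded away from zero for $r\le0$, which is
absurd. Finally, $|(e^{-au/2})'|\le C$ on $\Reg$, and this gives \eqref{wall}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unstable}]
We place $p_1$ at infinity. Note that $\sum_{j\ge2}an_j=2-an_1\le1$.

\medskip
\textbf{Claim:} There is a function $\rho$ on $S^2\setminus Z$, $1$-Lipschitz for
$g_0$, with the following property. In flat coordinates near any point $x_0$, there
is an affine function $\ell$ with $|\nabla\ell|=1$, $\ell\ge\rho$ and
$\ell(x_0)=\rho(x_0)$.

If $an_j=1$ for some $j\ge2$, then $Z=\{p_1,p_j\}$ and $g_0$ is a cylinder. In this
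case we take $\rho=\sqrt\lambda\log|x-p_j|$. Otherwise $(\C,g_0)$ is a complete
noncompact flat surface whose cone angles lie in $(0,2\pi)$. It is thus an
Alexandrov space of nonnegative curvature. We choose a geodesic ray $\sigma$ and
put
\[
\rho(x)=\lim_{r\to\infty}\big(\dist_0(x,\sigma(r))-r\big).
\]
This Busemann function is $1$-Lipschitz, and by Toponogov's theorem it is concave
along geodesics; see \cite[Chapter 10]{BBI}. A limit of shortest paths from $x_0$
to $\sigma(r)$ gives a unit vector $\xi$ with $\rho(x_0-t\xi)=\rho(x_0)-t$ for
small $t>0$. Hence some supergradient $p$ of $\rho$ at $x_0$ satisfies
$p\cdot\xi=1$. Since $|p|\le1$, we have $p=\xi$. This proves the claim.

\medskip
Suppose that $X$ is an admissible solution. By \eqref{psieq} and \eqref{bounds} we
have $|\Delta_0\psi|\le C\psi$ off $Z$, so $\psi>0$ by the strong maximum
principle. Thus $z\le u<0$. For $t\in\R$ we define on $S^2\setminus Z$
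\[
\omega_t=\min\{u_*(\rho+t)-u,\ z_*(\rho+t)-z\}.
\]
This function is continuous in $(t,x)$ and increasing in $t$.

As $x\to\infty$ we have $u=-2n_1\log|x|+O(1)$. By \eqref{cone}, the length element
of $g_0$ is comparable there to $|x|^{an_1-2}|dx|$, so
\[
\log(1+|\rho|)\le(an_1-1+o(1))\log|x| .
\]
Since $s$ and $s_*$ are bounded, \eqref{wall} gives
$\omega_t\ge(\frac2a-o(1))\log|x|$. Near the other vortices,
$u=2n_j\log|x-p_j|+O(1)$, while $\rho$ grows at most logarithmically. Hence
$\omega_t\to+\infty$ at every point of $Z$, uniformly for $t$ bounded below.

It follows that $\min\omega_t$ is attained and depends continuously on $t$. By
Lemma~\ref{lem:wall}, it is positive for large $t$ and negative for large $-t$. We
choose $t$ with $\min\omega_t=0$. The zero set of $\omega_t$ is then compact and
nonempty.

Let $x_0$ be a zero, and take $\ell$ from the claim. Near $x_0$, the function
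$\bar X=X_*(\ell+t)$ is a free solution, and
\[
\bar u\ge u_*(\rho+t)\ge u,\qquad\bar z\ge z_*(\rho+t)\ge z .
\]
One of these chains consists of equalities at $x_0$. By Lemma~\ref{lem:compare},
$\omega_t=0$ near $x_0$. So the zero set is also open. This is impossible, because
$S^2\setminus Z$ is connected and noncompact.
\end{proof}

We can now collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The condition $aN\le1$ is necessary by Lemma~\ref{lem:cone}. Under this condition,
$an_j\ge1$ can occur only if $aN=1$ and $Z$ is a single point, and
Proposition~\ref{prop:cylinder} excludes that case. Conversely, the solutions of
Proposition~\ref{prop:exist} decay exponentially. Thus $E\to1$ at infinity, and
$g=Eg_0$ is complete because $aN\le1$. The assertion on small scales is contained
in Proposition~\ref{prop:cylinder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
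The first assertion is in Lemma~\ref{lem:cone}. When $aN=2$, the inequalities
$n_j<N/2$ and $an_j<1$ are equivalent. Part (i) therefore follows from
Proposition~\ref{prop:exist} and \eqref{flux}, and part (ii) is
Proposition~\ref{prop:unstable}.
\end{proof}

\end{document}
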